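\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}

\begin{document}

\title[Causal hierarchy and Malament's theorem]{On the causal hierarchy and Malament's theorem for Lorentzian length spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish a causal ladder for Lorentzian length spaces that needs no local compactness, and show that causal simplicity does not imply strong causality in general. We then extend Malament's theorem: a chronological isomorphism between locally compact distinguishing Lorentzian length spaces is a homeomorphism, provided one of the spaces locally carries continuous families of observers. Without this proviso the statement fails, even for distance preserving maps.
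\end{abstract}

\maketitle

\section{Introduction}

Shock fronts, impulsive waves and extensions across singularities all lead to spacetimes that are not smooth. Causality theory has therefore been developed for continuous metrics \cite{CG} and, with no manifold at all, for the Lorentzian length spaces of Kunzinger and S\"amann \cite{KS}. In these settings one would like to know how much of the topology is encoded in the causal structure. For smooth spacetimes the answer is given by a theorem of Malament \cite{Mal}, which builds on work of Hawking, King and McCarthy \cite{HKM}: a bijection between distinguishing spacetimes that preserves the chronological relation in both directions is a homeomorphism. His proof relies on null geodesics and their local uniqueness, which are lost in low regularity.

The closest synthetic results are due to Ak\'e Hau, Cabrera Pacheco and Solis \cite{ACS}. They proved that global hyperbolicity, causal simplicity, causal continuity and stable causality form a descending chain, which continues to strong causality if the space is locally compact. They also proved that a distance homothetic map from a \emph{strongly causal} space onto a locally compact one is a homeomorphism, and that such maps preserve the upper levels, in most cases under a Lipschitz condition. The ladder has since been related to time functions \cite{BGH}, gluing \cite{Rott} and domain theory \cite{Min26}, and its top level was clarified in \cite{Min23}. Invariance under conformal changes was studied in \cite{MMSZ}. To our knowledge, it has not been decided whether local compactness is needed in the ladder, and no version of the homeomorphism theorem reaches below strong causality.

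In this work we settle both points. We give a ladder that is valid in every Lorentzian length space and reduces to that of \cite{ACS} in the locally compact case (Theorem \ref{thm:ladder}). We also exhibit a complete, separable, causally simple space that is not strongly causal. Next we show that the invariance of the upper levels requires neither a homothety nor a Lipschitz condition (Theorem \ref{thm:inv}).

Our main result, Theorem \ref{thm:main}, lowers strong causality to distinction. A chronological isomorphism between locally compact distinguishing spaces is always a homeomorphism off a closed nowhere dense set. This set is empty if one of the two spaces can locally be filled by a continuous family of timelike paths. The latter condition holds when maximizers are locally unique and timelike, and it holds for continuous metrics. Thus we also obtain the topological part of Malament's theorem for causally plain continuous spacetimes. Some condition of this kind is necessary: by Theorem \ref{thm:counter}, even the time separation does not determine the topology of a general locally compact distinguishing space.

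Section \ref{sec:pre} fixes our conventions and Section \ref{sec:CH} deals with the ladder. Chronological maps are studied in Section \ref{sec:maps}, and the counterexample to the unrestricted Malament theorem is built in Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:pre}

A \emph{Lorentzian pre-length space} $(X,d,\ll,\le,\tau)$ is a metric space with a preorder $\le$, a transitive relation $\ll$ contained in $\le$, and a lower semicontinuous function $\tau:X\times X\to[0,\infty]$. One requires that $\tau(x,y)>0$ if and only if $x\ll y$, and that $\tau(x,z)\ge\tau(x,y)+\tau(y,z)$ whenever $x\le y\le z$. The sets $I^\pm(x)$ and $J^\pm(x)$ are defined as usual. We put $I(p,q)=I^+(p)\cap I^-(q)$ and $J(p,q)=J^+(p)\cap J^-(q)$. The diamonds $I(p,q)$ generate the \emph{Alexandrov topology} $\mathcal A$.

A \emph{causal (timelike) curve} is a non-constant Lipschitz map $\gamma:[a,b]\to X$ with $\gamma(s)\le\gamma(t)$ (respectively $\gamma(s)\ll\gamma(t)$) for $s<t$. Its length $L_\tau(\gamma)$ is the infimum of $\sum\tau(\gamma(t_i),\gamma(t_{i+1}))$ over all partitions. A \emph{timelike path} is defined like a timelike curve, but is only required to be continuous. For $U$ open, $p\ll_Uq$ means that a timelike curve in $U$ runs from $p$ to $q$. Similarly, $p\le_Uq$ means that a causal curve in $U$ does so, or that $p=q\in U$.

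\begin{defi}\label{def:lls}
A Lorentzian pre-length space is a \emph{Lorentzian length space} if the following hold.
\begin{enumerate}
\item Distinct points $p\le q$ are joined by a causal curve, and points $p\ll q$ by a timelike curve. Moreover, $\tau(p,q)$ is the supremum of $L_\tau$ over the causal curves from $p$ to $q$.
\item Each point has an open \emph{causally closed} neighborhood $C$, that is, one for which $\le_C$ is closed in $C\times C$.
\item Each point has an open \emph{localizing} neighborhood $\Omega$. This means that the causal curves in $\Omega$ have uniformly bounded $d$-length, that $I^\pm(y)\cap\Omega\ne\emptyset$ for $y\in\Omega$, and that there is a continuous $\omega:\Omega\times\Omega\to[0,\infty)$ with two properties: $(\Omega,d,\ll_\Omega,\le_\Omega,\omega)$ is a Lorentzian pre-length space, and for distinct $p\le_\Omega q$ the value $\omega(p,q)$ is the maximum of $L_\tau$ over the causal curves in $\Omega$ from $p$ to $q$.
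\end{enumerate}
\end{defi}

This is the definition of \cite{ACS}, with the local relations spelled out as in \cite[Section 2.1]{BGH}. It matters that they are defined by curves in the neighborhood. As observed in \cite{ACS}, using the global relation instead would exclude the causal spacetimes that are not strongly causal.

The following facts from \cite[Section 2]{ACS} will be used without further mention.

\begin{lemma}
In a Lorentzian length space the relation $\ll$ is open, and $x\le y\ll z$ or $x\ll y\le z$ implies $x\ll z$ (push up). Every point is an interior point of a timelike curve, and $\overline{I^\pm(x)}=\{y\mid I^\pm(y)\subset I^\pm(x)\}$.
\end{lemma}

We also need Cousin's lemma: given $\delta:[a,b]\to(0,\infty)$, there is a partition of $[a,b]$ each of whose intervals has an endpoint $t$ such that the interval is shorter than $\delta(t)$.

\section{Causal hierarchy}\label{sec:CH}

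Let $K^+$ be the smallest closed transitive relation containing $\le$, as in \cite{SW}.

\begin{defi}
A Lorentzian length space is
\begin{enumerate}
\item \emph{causal} if $\le$ is antisymmetric;
\item \emph{non-totally imprisoning} if the causal curves in any given compact set have bounded $d$-length;
\item \emph{distinguishing} if both $x\mapsto I^+(x)$ and $x\mapsto I^-(x)$ are injective;
\item \emph{Alexandrov Hausdorff} if $\mathcal A$ is Hausdorff;
\item \emph{strongly causal at $x$} if every neighborhood of $x$ contains an $\mathcal A$-neighborhood of $x$, and \emph{strongly causal} if this holds at all points;
\item \emph{stably causal} if $K^+$ is antisymmetric;
\item \emph{causally continuous} if it is distinguishing and $I^+(x)\subset I^+(y)\Leftrightarrow I^-(y)\subset I^-(x)$ for all $x,y$;
\item \emph{causally simple} if it is causal and all the sets $J^\pm(x)$ are closed;
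\item \emph{globally hyperbolic} if it is non-totally imprisoning and all the sets $J(p,q)$ are compact.
\end{enumerate}
\end{defi}

For smooth spacetimes, (4) is classically equivalent to strong causality; see \cite{KP} and \cite[Theorem 3.27]{MS}. We will see that in our setting it is a level of its own.

\begin{prop}\label{prop:AH}
A stably causal Lorentzian length space is Alexandrov Hausdorff, and an Alexandrov Hausdorff one is distinguishing.
\end{prop}

\begin{proof}
Let $p_n\ll x\ll q_n$ and $p_n'\ll y\ll q_n'$, with $p_n,q_n\to x$ and $p_n',q_n'\to y$. If $\mathcal A$ does not separate $x$ from $y$, then $I(p_n,q_n)$ meets $I(p_n',q_n')$. Hence $p_n\ll q_n'$ and $p_n'\ll q_n$, so $(x,y)$ and $(y,x)$ both belong to $K^+$. This proves the first claim.

Now suppose $I^+(x)=I^+(y)$. If $p\ll y\ll q$, then $p\ll y\ll q_n$ for all $n$. Also $x\ll q$, so $q_n\ll q$ for large $n$. Thus $q_n$ converges in $\mathcal A$ to $y$ as well as to $x$, and $x=y$. The argument for pasts is dual.
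\end{proof}

The next proof adapts Minguzzi's use of minimal sets in smooth spacetimes \cite{Min08}. It needs no limit curves.

\begin{prop}\label{prop:NTI}
A distinguishing Lorentzian length space is non-totally imprisoning.
\end{prop}

\begin{proof}
Suppose that a compact set $K$ contains causal curves of unbounded $d$-length. Let $\Lambda$ be the set of $x\in K$ for which there are causal curves $\gamma_n$ in $K$ whose $d$-lengths tend to infinity and whose final points tend to $x$. This set is non-empty and compact.

For $x\in\Lambda$, the compact set $\Lambda_x=\Lambda\cap\overline{I^-(x)}$ contains $x$, and $y\in\Lambda_x$ implies $\Lambda_y\subset\Lambda_x$. By compactness and Zorn's lemma, some $\Lambda_x$ is minimal. Every $y\in\Lambda_x$ then satisfies $I^-(y)=I^-(x)$, so $\Lambda_x=\{x\}$.

Take curves $\gamma_n$ as above for this $x$. Choose a closed ball about $x$ that lies in a localizing neighborhood and in a causally closed neighborhood $C$. For large $n$ the curve $\gamma_n$ is too long to lie in the ball, so it has a last point $a_n$ on the corresponding sphere. Along a subsequence, $a_n\to a\in K$ with $a\ne x$. The arcs after $a_n$ lie in the ball, which gives $a\le_Cx$. These arcs also have bounded $d$-length, so the lengths of the arcs before $a_n$ tend to infinity. Hence $a\in\Lambda_x$, a contradiction.
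\end{proof}

\begin{prop}\label{prop:lc}
A locally compact Alexandrov Hausdorff Lorentzian length space is strongly causal.
\end{prop}

\begin{proof}
Let $B$ be a compact ball about $x$, with sphere $S$. The set $S$ is $\mathcal A$-compact, hence $\mathcal A$-closed. So some finite intersection $O$ of diamonds contains $x$ and misses $S$. Choose $p\in O\cap B$ with $p\ll x$. A timelike curve from $p$ to a point of $O$ stays in $O$, and therefore cannot cross $S$. Thus the $\mathcal A$-neighborhood $O\cap I^+(p)$ of $x$ lies in $B$.
\end{proof}

The first three implications below are \cite[Theorem 3.16]{ACS}, and the last one is \cite[Theorem 3.26]{KS}. The others have just been proved.

\begin{thm}\label{thm:ladder}
Every Lorentzian length space satisfies
\begin{gather*}
\text{Globally hyperbolic}\Rightarrow\text{Causally simple}\Rightarrow\text{Causally continuous}\\
\Rightarrow\text{Stably causal}\Rightarrow\text{Alexandrov Hausdorff}\Rightarrow\text{Distinguishing}\\
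\Rightarrow\text{Non-totally imprisoning}\Rightarrow\text{Causal}.
\end{gather*}
Strongly causal spaces are Alexandrov Hausdorff, and the converse holds for locally compact spaces.
\end{thm}

In general, strong causality cannot be inserted in this chain.

\begin{ex}\label{ex:bumps}
Consider the Minkowski plane, with its usual $\ll$, $\le$ and $\tau$, and with the norm $|(t,x)|=|t|+|x|$. For $n\ge1$ put $c_n=(0,4^{-n})$ and $\varphi_n(z)=\max\{0,1-4^{n+1}|z-c_n|\}$. Define
\[
d(z,w)=|z-w|+\sum_n|\varphi_n(z)-\varphi_n(w)|.
\]
This is the metric of the graph of $(\varphi_n)_n$ in $\R^2\times\ell^1$. The graph is closed because each $\varphi_n$ is continuous, so $d$ is complete and separable. Since $d$ dominates the norm, $\tau$ is continuous and $\le$ is closed.

The supports of the $\varphi_n$ are causal diamonds over disjoint intervals of $\{t=0\}$, so a causal curve meets at most one of them. Hence the causal curves for $d$ are the usual ones. Along such a curve the variation of $\varphi_n$ is at most $4$, so its $d$-length is at most $2\Delta t+4$. It follows that the Minkowski diamonds are localizing and causally closed, and we have a causally simple Lorentzian length space. It is not strongly causal, because $c_n\to0$ in $\mathcal A$ while $d(c_n,0)>1$.
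\end{ex}

\section{Chronological maps and Lorentzian length spaces}\label{sec:maps}

Throughout this section $X$ and $Y$ are Lorentzian length spaces. We use the same symbols for their relations.

\begin{defi}
A bijection $f:X\to Y$ is a \emph{chronological isomorphism} if $p\ll q\Leftrightarrow f(p)\ll f(q)$. No continuity is assumed.
\end{defi}

A surjection with $\tau_Y(f(p),f(q))=c\,\tau_X(p,q)$ for some $c>0$ is called \emph{distance homothetic} in \cite{ACS}. If $X$ is distinguishing, such a map is a chronological isomorphism, since $f(x)=f(y)$ forces $I^+(x)=I^+(y)$.

\begin{lemma}\label{lem:local}
Let $X$ be locally compact and distinguishing. Let $V$ be a neighborhood of $x\in X$, and let $U\subset X$ be open.
\begin{enumerate}
\item There are $p\ll x\ll q$ with $I(p,x)\cup I(x,q)\subset V$.
\item If a timelike path in $U$ runs from $p$ to $q$, then $p\ll_Uq$.
\item If $\Omega\ni x$ is localizing, there is an open set $V'$ with $x\in V'\subset V\cap\Omega$ such that every timelike path in $\Omega$ with endpoints in $V'$ lies in $V$.
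\item The relation $\ll_U$ is open.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a localizing $\Omega\ni x$ and a causally closed $C\ni x$. Let $B\subset V\cap\Omega\cap C$ be a compact ball about $x$, with sphere $S$.

(1) Let $p_n\ll x$ with $p_n\to x$, and suppose that no $I(p_n,x)$ lies in $B$. Then some timelike curve from $p_n$ to $x$ leaves $B$. Let $a_n$ be its first point on $S$, and assume $a_n\to a\in S$. From $p_n\le_Ca_n$ we get $x\le a$, hence $I^-(x)\subset I^-(a)$. From $a_n\ll x$ we get the opposite inclusion. So $a=x$, which is absurd. The point $q$ is found dually.

(2) Let $\gamma$ be the path. By (1) and the openness of $\ll$, for each $t$ and all $s$ close to $t$, every timelike curve between $\gamma(s)$ and $\gamma(t)$ lies in $U$. Now apply Cousin's lemma and concatenate.

(3) Otherwise there are timelike paths in $\Omega$ from $p_n$ to $q_n$ that leave $B$, with $p_n,q_n\to x$. As in (1), and using (2), their first points $a_n$ on $S$ subconverge to some $a\in S$ with $I^-(x)\subset I^-(a)$. Let $z\ll_\Omega a$. For large $n$ we have $z\ll_\Omega a_n\ll_\Omega q_n$, so $\omega(z,q_n)\ge\omega(z,a_n)$. In the limit, $\omega(z,x)\ge\omega(z,a)>0$, and so $z\ll x$. Such points $z$ accumulate at $a$, whence $I^-(a)\subset I^-(x)$. Again $a=x$, a contradiction.

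(4) Let a timelike curve in $U$ run from $p$ to $q$. Apply (3) at $q$ with $V=U$, and choose a point $m\ne q$ on a final arc contained in $V'$. Then $\{q'\in V'\mid\omega(m,q')>0\}$ is a neighborhood of $q$, and all its points satisfy $m\ll_Uq'$. Argue dually at $p$.
\end{proof}

\begin{lemma}\label{lem:paths}
Let $f:X\to Y$ be a chronological isomorphism, with $Y$ locally compact and distinguishing.
\begin{enumerate}
\item The map $f$ sends timelike paths to timelike paths.
\item Suppose that $f$ is continuous, and that $Y$ is strongly causal or $X$ is locally compact. Then $p\le q$ implies $f(p)\le f(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\gamma$ be a timelike path and $V$ a neighborhood of $y=f(\gamma(t))$. Choose $p\ll y\ll q$ with $I(p,y)\cup I(y,q)\subset V$. For $s$ near $t$ we have $f^{-1}(p)\ll\gamma(s)\ll f^{-1}(q)$, and hence $f(\gamma(s))\in V$.

(2) Let $\gamma$ be a causal curve from $p$ to $q$. Fix $t$ and a causally closed $C\ni f(\gamma(t))$. Let $s<s'$ be close to $t$, and let $q_n\to\gamma(s')$ along a timelike curve issuing from $\gamma(s')$.

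We claim that for large $n$ some timelike curve from $\gamma(s)$ to $q_n$ lies in $f^{-1}(C)$. If $Y$ is strongly causal, push up provides a timelike curve. Its image is confined to $C$, because $C$ contains a finite intersection of diamonds around $f(\gamma(t))$. If $X$ is locally compact, use push up in a localizing neighborhood of $\gamma(t)$, and then Lemma \ref{lem:local}(3).

By (1) and Lemma \ref{lem:local}(2) we obtain $f(\gamma(s))\ll_Cf(q_n)$. Thus $f(\gamma(s))\le f(\gamma(s'))$. Finitely many such steps lead from $f(p)$ to $f(q)$.
\end{proof}

\begin{thm}\label{thm:inv}
Let $f:X\to Y$ be a chronological isomorphism.
\begin{enumerate}
\item If $X$ is distinguishing, Alexandrov Hausdorff, stably causal or causally continuous, then so is $Y$.
\item Suppose that $Y$ is locally compact. If $X$ is strongly causal, causally simple or globally hyperbolic, then so is $Y$. In the first case $f$ is a homeomorphism.
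\end{enumerate}
\end{thm}

\begin{proof}
(1) Only stable causality is not defined in terms of $\ll$. Let $R$ be a transitive relation containing $\ll$. We claim that $R$ is closed if and only if
\begin{equation}\label{eq:K}
I^-(x)\times I^+(y)\subset R\ \Longrightarrow\ (x,y)\in R\qquad\text{for all }x,y.
\end{equation}
Necessity holds because $(x,y)$ lies in the closure of $I^-(x)\times I^+(y)$. Conversely, let $(x_n,y_n)\in R$ tend to $(x,y)$, and let $p\ll x$ and $y\ll q$. Then $p\ll x_n$ and $y_n\ll q$ for large $n$, so $(p,q)\in R$, and \eqref{eq:K} gives $(x,y)\in R$. By push up, a closed $R$ contains $\le$. Hence $K^+$ is the smallest transitive relation that contains $\ll$ and satisfies \eqref{eq:K}. It is therefore preserved by $f$.

(2) In all three cases $X$ is Alexandrov Hausdorff. So $Y$ is strongly causal, by (1) and Proposition \ref{prop:lc}. Since $f$ is a homeomorphism for the Alexandrov topologies, it is continuous, and it is a homeomorphism if $X$ is strongly causal.

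Let $X$ be causally simple. Lemma \ref{lem:paths}(2) gives
\[
f(J^\pm(x))\subset J^\pm(f(x))\subset\overline{I^\pm(f(x))}=f\big(\overline{I^\pm(x)}\big)=f(J^\pm(x)),
\]
where the first equality holds because these closures are described by $\ll$. Thus all these sets coincide, and $Y$ is causally simple. If $X$ is globally hyperbolic, then $J(f(p),f(q))=f(J(p,q))$ is compact, and $Y$ is non-totally imprisoning by Theorem \ref{thm:ladder}.
\end{proof}

This contains Theorem 4.4, Corollary 4.5 and Propositions 4.8--4.10 of \cite{ACS}. We have not used that the upper levels imply strong causality of $X$, which is false by Example \ref{ex:bumps}. The identity map from the Minkowski plane onto that example shows that local compactness of $Y$ is needed in (2).

We now go below strong causality.

\begin{defi}
An \emph{observer field} on an open set $N\subset X$ is a continuous map $H:N\times[-1,1]\to X$ such that, for every $z\in N$, we have $H(z,0)=z$ and $H(z,\cdot)$ is a timelike path.
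\end{defi}

The paths may cross or merge, and they need not form a flow.

Until Theorem \ref{thm:main}, let $f$ be a chronological isomorphism between locally compact distinguishing spaces. We identify the spaces through $f$. We then have one set $X$, one relation $\ll$, and two topologies $\T_1,\T_2$, numbered in either order. By Lemma \ref{lem:paths}(1), both topologies have the same timelike paths. By Lemma \ref{lem:local}(2), the relation $\ll_U$ can be read in terms of these paths. Let $D$ be the set of points whose $\T_1$- and $\T_2$-neighborhoods are not the same.

The plan of transferring timelike paths and then isolating an achronal part of $D$ is Malament's \cite{Mal}. His argument with null geodesics is replaced here by the homotopy in Proposition \ref{prop:key}.

\begin{lemma}\label{lem:D}
Let $\{i,j\}=\{1,2\}$. A $\T_i$-open set $U$ contained in a localizing neighborhood for $\T_j$ is disjoint from $D$. Consequently, $D$ is closed in both topologies, and at every point of $D$ the identity is discontinuous in both directions.
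\end{lemma}

\begin{proof}
Let $y\in U$ and let $V$ be a $\T_j$-neighborhood of $y$. Take $V'$ as in Lemma \ref{lem:local}(3). On a timelike path through $y$, choose $p,q\in V'$ with $p\ll_Uy\ll_Uq$. The set $\{z\mid p\ll_Uz\ll_Uq\}$ is $\T_i$-open and lies in $V$. So the identity from $\T_i$ to $\T_j$ is continuous on $U$.

Next let $B\subset U$ be a compact $\T_i$-ball about $y$, with sphere $S$. By the continuity just proved, $S$ is $\T_j$-compact, so $O=X\setminus S$ is $\T_j$-open. Choose $p\in B$ with $p\ll_Oy$. The $\T_j$-open set $\{z\mid p\ll_Oz\}$ contains $y$. It lies in $B$, because timelike paths are $\T_i$-continuous. Hence $y\notin D$.

Finally, if the identity from $\T_i$ to $\T_j$ is continuous at a point, then that point lies in a set $U$ as in the statement. The remaining claims follow.
\end{proof}

\begin{lemma}\label{lem:baire}
Let $F\subset D$ be non-empty and locally closed for $\T_2$. There is a $\T_2$-open set $W$ such that $F\cap W$ is non-empty and achronal, that is, it contains no pair $y\ll y'$.
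\end{lemma}

\begin{proof}
We work in $\T_2$. Choose a relatively compact open set $G$ that meets $F$ and lies in a localizing neighborhood. Let $Q$ be a countable dense subset of $G$. For $p\in Q$ put
\[
E_p=\{y\in F\cap G\mid p\ll y,\ I(p,y)\subset G\}.
\]
These sets cover $F\cap G$. Indeed, given $y\in F\cap G$, Lemma \ref{lem:local}(1) provides $p_0\ll y$ with $I(p_0,y)\subset G$, and this non-empty open set meets $Q$.

The space $F\cap G$ is locally compact. By Baire's theorem there are $p\in Q$ and an open $W\subset G$ such that $F\cap W\ne\emptyset$ and $E_p\cap W$ is dense in $F\cap W$. Replacing $W$ by $W\cap I^+(p)$, we may assume $W\subset I^+(p)$.

Suppose $y\ll y'$ with $y,y'\in F\cap W$. By density we may take $y'\in E_p$. Then $y$ lies in the $\T_1$-open set $I(p,y')\subset G$, and Lemma \ref{lem:D} gives $y\notin D$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:key}
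If $N$ is $\T_2$-open and carries an observer field $H$ for $\T_2$, then $N\cap D=\emptyset$.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{lem:baire} there is a $\T_2$-open $W\subset N$ such that $D\cap W$ is achronal and contains a point $x$. We proceed in four steps.

\emph{Step 1: choice of neighborhoods.} Let $(\Omega,\omega)$ be localizing at $x$ for $\T_1$. Let $V\ni x$ be $\T_1$-open, with $\T_1$-closure $\overline V\subset\Omega$. By Lemma \ref{lem:local}(3) and (1), there is a $\T_1$-open $V'$ with $x\in V'\subset V$ such that:
\begin{itemize}
\item[(a)] every timelike path in $\Omega$ with endpoints in $V'$ lies in $V$;
\item[(b)] every timelike path from $V'$ to $I^-(x)$, or from $I^+(x)$ to $V'$, lies in $V$.
\end{itemize}
For (b) it suffices that $V'\subset I(p,q)$, where $I(p,x)\cup I(x,q)\subset V$.

Choose $\delta>0$ with $H(x,[-\delta,\delta])\subset V'\cap W$. By achronality the points $H(x,\pm\delta)$ are not in $D$, so $V'$ is a $\T_2$-neighborhood of both. Hence every small enough closed $\T_2$-ball $B$ about $x$ satisfies
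\begin{equation}\label{eq:B}
H(B\times[-\delta,\delta])\subset W,\qquad H(B\times\{-\delta,\delta\})\subset V'.
\end{equation}
We take $B$ to be $\T_2$-compact and contained in a causally closed neighborhood for $\T_2$. By Lemma \ref{lem:D}, we can also take it so small that it is not a $\T_1$-neighborhood of $x$. Let $S$ be its sphere.

\emph{Step 2: paths that are small for $\T_1$ only.} Let $V_n\subset V'$ be $\T_1$-open balls shrinking to $x$. On the path $H(x,\cdot)$ choose $p_n\ll_{V_n}x\ll_{V_n}q_n$, with parameters tending to $0$. Then $p_n,q_n\to x$ in both topologies, and we may assume $p_n,q_n\in B\setminus S$.

The set $\{z\mid p_n\ll_{V_n}z\ll_{V_n}q_n\}$ is a $\T_1$-neighborhood of $x$, so it does not lie in $B$. Thus some timelike path $\sigma_n$ in $V_n$ from $p_n$ to $q_n$ leaves $B$. Let $a_n\ll b_n$ be its first and last points on $S$.

Since $D\cap W$ is achronal, it misses $\{a_n\}\cup I^-(a_n)$ or it misses $\{b_n\}\cup I^+(b_n)$. Passing to a subsequence, and reversing time if necessary, we assume the former for all $n$. We also assume that $a_n\to a\in S$ in $\T_2$. Causal closedness for $\T_2$ and push up give
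\begin{equation}\label{eq:xa}
I^-(x)\subset I^-(a).
\end{equation}
Note that $a_n\to x$ in $\T_1$.

\emph{Step 3: sliding the observers.} Fix $n$. Parametrize the arc of $\sigma_n$ from $p_n$ to $a_n$ by $[0,1]$; this arc lies in $B$. Put
\[
h(s,t)=H(\sigma_n(s),t),\qquad(s,t)\in[0,1]\times[-\delta,0].
\]
The image of $h$ lies in $W$ and in $\{a_n\}\cup I^-(a_n)$, so it misses $D$. Therefore $h$ is $\T_1$-continuous. By \eqref{eq:B}, each $h(s,\cdot)$ is a timelike path with both endpoints in $V'$.

Consider the set of those $s$ for which $h(s,\cdot)$ lies in $V$. It is open by compactness. It is closed because a limit of such paths lies in $\overline V\subset\Omega$, and hence in $V$ by (a). It contains $0$ by (b), since $p_n\ll x$. So it contains $1$, that is,
\[
H(a_n,[-\delta,0])\subset V.
\]

\emph{Step 4: passing to the limit.} The timelike path $H(a,\cdot)$ lies in $W$ on $[-\delta,0]$, so it meets $D$ there at most once. Choose $t_0\in(-\delta,0)$ such that $H(a,t)\notin D$ for all $t\in[t_0,0)$. For these $t$ the convergence $H(a_n,t)\to H(a,t)$ also holds in $\T_1$, and so $H(a,t)\in\overline V\subset\Omega$.

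Let $t_0\le t<t'<0$. Step 3 and the reverse triangle inequality give
\[
\omega(H(a_n,t),a_n)\ge\omega(H(a_n,t),H(a_n,t')).
\]
Taking limits in $\T_1$, we obtain
\[
\omega(H(a,t),x)\ge\omega(H(a,t),H(a,t'))>0 .
\]
Thus $H(a,t)\ll x$ for all $t\in[t_0,0)$, which implies $I^-(a)\subset I^-(x)$. Together with \eqref{eq:xa}, this forces $a=x$. But $a\in S$, a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
Let $f:X\to Y$ be a chronological isomorphism between locally compact Lorentzian length spaces, with $X$ distinguishing. Let $D$ be the set of points at which $f$ is discontinuous.
\begin{enumerate}
\item The set $D$ is closed and nowhere dense, and it meets each timelike curve in a countable set. The map $f$ restricts to a homeomorphism from $X\setminus D$ onto the open set $Y\setminus f(D)$.
\item A point $x$ is not in $D$ if $X$ is strongly causal at $x$ or carries an observer field near $x$. The same is true if $Y$ has one of these properties at $f(x)$.
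\item If one of the conditions in \textup{(2)} holds for each $x\in X$, then $f$ is a homeomorphism and $p\le q\Leftrightarrow f(p)\le f(q)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma \ref{lem:D}, the set $D$ is the one studied above, and it is closed in both topologies. Let $\gamma$ be a timelike curve. By Lemma \ref{lem:baire}, every non-empty closed subset of $D\cap\gamma$ has an isolated point. Hence $D\cap\gamma$ is countable, by the Cantor--Bendixson theorem. Every non-empty open set contains a timelike curve, so $D$ is nowhere dense.

(2) Strong causality at the point makes the identity continuous there in one direction, and Lemma \ref{lem:D} applies. For observer fields, use Proposition \ref{prop:key}.

(3) This follows from (1), (2) and Lemma \ref{lem:paths}(2).
\end{proof}

We finish the section with two situations in which observer fields exist.

\begin{cor}
Let $X$ be locally compact and distinguishing. Suppose that $X$ is covered by localizing neighborhoods $\Omega$ in which any $p\ll_\Omega q$ are joined by only one maximal curve, up to parametrization, and that this curve is timelike. Then every chronological isomorphism from $X$ onto a locally compact Lorentzian length space is a homeomorphism.
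\end{cor}

\begin{proof}
Let $B\subset\Omega$ be a compact neighborhood of $x$. By Lemma \ref{lem:local}(3), there are $p\ll_\Omega x\ll_\Omega q$ such that all timelike curves in $\Omega$ from $p$ to $q$ lie in $B$. Put $N=\{z\mid p\ll_\Omega z\ll_\Omega q\}$. For $z\in N$ and $t\in[-1,0]$, let $H(z,t)$ be the unique point $m$ of the maximal curve from $p$ to $z$ with $\omega(m,z)=|t|\,\omega(p,z)$.

Let $(z_n,t_n)\to(z,t)$, and let $m\in B$ be a cluster point of $H(z_n,t_n)$. We use the limit curve theorem \cite[Section 2.2]{BGH}: causal curves of bounded $d$-length in a compact set subconverge, after reparametrization, to a causal or constant curve. It gives $p\le_\Omega m\le_\Omega z$. By continuity of $\omega$,
\[
\omega(p,m)+\omega(m,z)=\omega(p,z),\qquad\omega(m,z)=|t|\,\omega(p,z).
\]
So $m$ lies on the maximal curve from $p$ to $z$, and $m=H(z,t)$. Thus $H$ is continuous. Defining $H$ dually for $t\in[0,1]$, we get an observer field on $N$, and Theorem \ref{thm:main} applies.
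\end{proof}

Recall that a continuous metric is \emph{causally plain} if it has no causal bubbles \cite{CG}. In that case $\ll$ is open and push up holds.

\begin{cor}
A chronological isomorphism between distinguishing spacetimes with continuous, causally plain metrics is a homeomorphism.
\end{cor}

\begin{proof}
Read ``curve'' in the classical sense. Lemmas \ref{lem:local}, \ref{lem:paths}(1), \ref{lem:D}, \ref{lem:baire} and Proposition \ref{prop:key} use only the following properties:
\begin{itemize}
\item $\ll$ is open, satisfies push up and is realized by timelike curves, and these pass through every point;
\item each point has a causally closed neighborhood;
\item each point has a neighborhood $\Omega$ with a finite continuous function $\omega$ that is positive exactly on $\ll_\Omega$ and obeys the reverse triangle inequality.
\end{itemize}
The first property holds here. For the other two, note that a small coordinate neighborhood $O$ is a strongly causal, causally plain spacetime. It is therefore a Lorentzian length space \cite[Theorem 5.12]{KS}. On a small causally convex open $\Omega\subset O$, the causal relation of $O$ is closed, and its time separation is finite and continuous \cite[Proposition 3.18]{ACS}. Finally, translation along a timelike coordinate direction is a local observer field. Hence $D=\emptyset$.
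\end{proof}

\section{A discontinuous distance preserving map}\label{sec:ex}

We now show that the set $D$ in Theorem \ref{thm:main} can be non-empty. In particular, strong causality cannot simply be replaced by distinction in \cite[Theorem 4.4]{ACS}.

\begin{thm}\label{thm:counter}
There are locally compact distinguishing Lorentzian length spaces $(X,d_1,\ll,\le,\tau)$ and $(X,d_2,\ll,\le,\tau)$, with the same relations and the same time separation, such that $d_1$ and $d_2$ induce different topologies.
\end{thm}

The idea is to attach to Minkowski space a sequence of flat strips that accumulate on a null plane. The metric $d_1$ shrinks one null direction of the strips, and $d_2$ shrinks the other.

\begin{proof}
\emph{Step 1: the set and its relations.} Let $M=\R\times(0,1)\times\R^2$, with coordinates $(u,v,\xi)$ and metric $-du\,dv+|d\xi|^2$. Both $u$ and $v$ increase towards the future. Put $\Pi=\{u=0,\ \xi_2=0\}$ and $\varepsilon_n=8^{-n}$. For $n\ge1$ and $m\in\Z$, consider the timelike \emph{edges}
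\[
e_{n,m}(v)=\big(\varepsilon_n^2v,\ v,\ (m2^{-n},2^{-n})\big),\qquad0<v<1 .
\]
The $\xi$-distance from $e_{n,m}$ to $\Pi$ and to any other edge is at least $2^{-n-1}>\varepsilon_n$. This gives:
\begin{itemize}
\item[(S)] In the slab $0\le v\le1$, no point of the closure of an edge is causally related to a point of $\overline\Pi$ or of the closure of another edge.
\end{itemize}

Let $Z_n$ be the strip $\{(v_1,v_2)\mid0\le v_2-v_1\le1\}\setminus\Z^2$, with metric $-\varepsilon_n^2dv_1dv_2$ and with $v_1,v_2$ increasing towards the future. Write $Z_n^\circ$ for its interior. We form $X$ by gluing every $Z_n$ to $M$ through the identifications
\[
(k+v,k+v)\sim e_{n,2k}(v),\qquad(k+v,k+1+v)\sim e_{n,2k+1}(v),
\]
where $k\in\Z$ and $0<v<1$. They preserve proper time.

A \emph{segment} is a future causal straight segment contained in $M$ or in some $Z_n$. A \emph{broken line} is a finite concatenation of segments. We write $p\le q$ if $p=q$ or a broken line runs from $p$ to $q$. We let $\tau(p,q)$ be the supremum of the Lorentzian lengths of these lines, with $\sup\emptyset=0$, and we write $p\ll q$ if $\tau(p,q)>0$. The reverse triangle inequality is clear.

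By (S), a broken line in $M$ that starts and ends on edges starts and ends on the same edge. It is no longer than the corresponding piece of that edge. Hence:
\begin{itemize}
\item[(R)] A broken line meets at most one $Z_n$, and $v_1,v_2$ are non-decreasing along its points in $Z_n$. Its length between two such points is at most $\varepsilon_n\sqrt{\Delta v_1\Delta v_2}$.
\end{itemize}

\emph{Step 2: the two metrics.} Fix $i\in\{1,2\}$. Removing the lines $v_i\in\Z$ cuts $Z_n$ into \emph{parallelograms}. Each of them is bounded by two edges $e_{n,m}$ and $e_{n,m+1}$, where $m$ is even if $i=1$ and odd if $i=2$. It is ruled by the future null segments $v_i=\mathrm{const}$, which run from $e_{n,m}(v)$ to $e_{n,m+1}(v)$. Each edge bounds exactly one parallelogram.

Let $A_i\subset X$ be the union of $M$ and these parallelograms. Define $\rho_i:A_i\to M$ to be the identity on $M$ and to map each of the above null segments affinely onto the straight segment of $M$ with the same endpoints. Put $\eta=2^{-n}(v_2-v_1)(1-v_2+v_1)$ on $Z_n$, and $\eta=0$ on $M$. Define $\Psi_i:X\to\R^5\times\R^4$ by
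\[
\Psi_i=\Big(\sin(\pi\,v\circ\rho_i)\,(1,\rho_i),\ \ \eta\,\big(1,\tfrac1n,\arctan v_1,\arctan v_2\big)\Big),
\]
where the first block is zero outside $A_i$ and the second is zero on $M$. The first block determines the points of $M$, and the second determines all other points. So $\Psi_i$ is injective, and we set $d_i(z,w)=|\Psi_i(z)-\Psi_i(w)|$.

The map $\Psi_i$ is Lipschitz on bounded subsets of $M$ and locally Lipschitz on each $Z_n$. It is uniformly Lipschitz in $(v_1,v_2)$ on the parallelograms whose $\rho_i$-images meet a given bounded set. In particular, broken lines are $d_i$-Lipschitz.

From the formula, $A_i$ and the $Z_n^\circ$ are open, and each $Z_n^\circ$ carries its usual topology. For $z\in M$ we have
\begin{equation}\label{eq:conv}
z_k\to z\iff\rho_i(z_k)\to z\ \text{ and }\ \eta(z_k)\to0 .
\end{equation}
The images of the parallelograms accumulate only on $\Pi$. So a sequence converges to a point outside $\Pi$ exactly when its terms in $M$ and its terms in the adjacent strip converge in the usual sense.

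If $K\subset M$ is compact, then so is $\rho_i^{-1}(K)$. Indeed, a sequence in this set has a subsequence that lies in $M$, or lies in one parallelogram, or lies in strips with $n\to\infty$; in the last case $\eta\to0$. Thus $(X,d_i)$ is locally compact.

The points $(\frac14,\frac34)\in Z_n$ converge, as $n\to\infty$, to $(0,\frac14,0,0)$ for $d_1$ and to $(0,\frac34,0,0)$ for $d_2$. So the two topologies differ. It remains to verify the axioms for a fixed $i$.

\emph{Step 3: lower semicontinuity and connectedness.} A broken line of positive length can be made timelike, keeping its endpoints and changing its length arbitrarily little. To do so, take a vertex between a timelike segment and a null one. Move it slightly in a timelike direction, along the edge if it lies on one, so that both segments become timelike. Then repeat.

Next, suppose that a timelike segment runs from $p$ to $p'$. We claim that $z\le p'$ for all $z$ near $p$. This is clear unless $p$ lies on an edge or on $\Pi$. If $p$ lies on an edge, pass through a point of that edge slightly later than $p$. If $p\in\Pi$ and $z\notin M$, first follow the null segment $v_i=\mathrm{const}$ from $z$ to an edge. By \eqref{eq:conv}, it ends at a point of $M$ near $p$. The time dual claim holds as well.

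Cutting short initial and final pieces off a timelike broken line, we conclude that $\tau$ is lower semicontinuous. The $L_\tau$-length of a broken line is at least its Lorentzian length, and at most the time separation of its endpoints. So Definition \ref{def:lls}(1) holds.

\emph{Step 4: nearby points.} Let $y_k\to x$ with $x\le y_k$. We claim that $J(x,y_k)$ shrinks to $x$ and that, for large $k$, the value $\tau(x,y_k)$ is realized by a single, possibly constant, segment.

If $x\in Z_n^\circ$, this follows from (R). If $x\in\Pi$, all broken lines from $x$ stay in $M$ by (S), and the claim is again clear. So let $x\in M\setminus\Pi$. If $y_k\notin M$, then $x$ lies on an edge and $y_k\to x$ in the adjacent strip, so (R) applies.

Finally, let $y_k\in M$. Broken lines that avoid the edges stay in $M$. Suppose instead that some broken line from $x$ to $y_k$ meets the edges, first at $a_k$ and last at $b_k$. Then $x\le a_k$ and $b_k\le y_k$ in $M$. These points are therefore bounded, and subconverge to points $a,b$ of the closed slab with $b\le x\le a$ in the Minkowski order. They cannot both lie in $\overline\Pi$, as this would give $x\in\Pi$. By (S), they lie in the closure of one edge $e$. For large $k$ we then have $a_k,b_k\in e$ with $a_k$ not later than $b_k$, and hence $a=b=x$. By (R), the broken lines shrink to $x$ and are no longer than the segment of $M$ from $x$ to $y_k$. This proves the claim, and its time dual is proved in the same way.

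It follows that $X$ is distinguishing. Indeed, let $I^+(x)=I^+(y)$, and take $q_k\to x$ in this set. There are points $y_k\to y$ with $y\ll y_k\ll q_k$. They lie in $J(x,q_k)$, so $y_k\to x$ and $y=x$. The case of pasts is dual.

\emph{Step 5: local axioms.} By (R), a small diamond in $Z_n^\circ$ is causally convex and has its Minkowskian time separation. It is therefore localizing and causally closed. It remains to treat the points of $M$.

Define $\preceq$ and $\omega$ on $A_i$ in the same way as $\le$ and $\tau$, using only broken lines in $A_i$. The arguments of Step 3 apply within $A_i$, so $\omega$ is lower semicontinuous. The functions $u\circ\rho_i$ and $v\circ\rho_i$ are non-decreasing along these broken lines. By (S), such a line meets at most one parallelogram $P$. Without losing length, it can thus be replaced by a segment of $M$ or by a line with vertices $p,a,b,q$. Here $a,b\in P$, and the outer segments lie in $M$ or are constant.

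Consider a sequence of such lines whose endpoints converge in $A_i$. A sequence of segments of $M$ converges to a possibly constant segment, with convergent lengths. For the other type, $\rho_i(a)$ and $\rho_i(b)$ stay in a compact subset of $M$. Along a subsequence, one of two cases occurs:
\begin{itemize}
\item $P$ is fixed, and the vertices and lengths converge.
\item $n\to\infty$. Then $a$ and $b$ converge to points of $\Pi$ that have the same $\xi$ and are ordered in $v$, and the length of the middle segment is at most $2\varepsilon_n\to0$.
\end{itemize}
In each case there is a limit broken line whose length is the limit of the lengths. Hence $\preceq$ is closed, and $\omega$ is finite, continuous and attained.

Given $x\in M$, take $p$ before $x$ and $q$ after $x$ on a timelike segment of $M$. Put
\[
\Omega=\{z\in A_i\mid\omega(p,z)>0,\ \omega(z,q)>0\}.
\]
This is an open neighborhood of $x$, and $\rho_i(\Omega)$ is bounded. It meets $I^\pm(y)$ for every $y\in\Omega$, and it contains every broken line in $A_i$ between two of its points.

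By Step 4 and Cousin's lemma, every causal curve in $\Omega$ has a partition whose consecutive points are joined by segments in $A_i$ that realize $\tau$. Consequently, on $\Omega$ the relation $\le_\Omega$ equals $\preceq$, and $\ll_\Omega$ equals $\{\omega>0\}$. Moreover, $L_\tau$ of such a curve is at most $\omega$ of its endpoints, with equality for a longest broken line.

Finally, the vertices of any polygon inscribed in a causal curve in $\Omega$ lie, in order, on a broken line in $\Omega$. The segments of this line in $M$ have total Euclidean length at most $2(\Delta u+\Delta v)$, which is bounded on $\Omega$. Its remaining segments lie in one parallelogram and have total coordinate length at most $3$. By the Lipschitz bounds of Step 2, the causal curves in $\Omega$ have uniformly bounded $d_i$-length. Thus $\Omega$ is localizing and causally closed.
\end{proof}

\end{document}
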